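\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\sm}{\setminus}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
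\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Riemannian manifolds with prescribed $L^1$ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all possible non-real parts of the $L^1$ spectrum of the Laplacian on a complete Riemannian manifold of finite volume, when this spectrum meets the imaginary axis only at the origin.
Apart from the evident restrictions there are just two, a connectedness condition and a parabolic bound near the origin, and every set that they allow occurs in every dimension $n \geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold and let $\Delta \geq 0$ be its Laplace--Beltrami operator.
For $1 \leq p < \infty$ the heat semigroup $P_t = e^{-t\Delta}$ is strongly continuous on $L^p(M)$.
We write $-\Delta_p$ for its generator and $\sigma_p(M)$ for the spectrum of $\Delta_p$.
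The set $\sigma_2(M)$ lies in $\RR_+ := [0,\infty)$, but for $p \neq 2$ the spectrum need not be real.
For $p = 1$, the space in which the norm measures the total amount of heat, all that is evident about $S = \sigma_1(M)$ is that
\begin{equation*}
(S_1): \quad \text{$S$ is closed, invariant under conjugation, and contained in $\{\re z \geq 0\}$.}
\end{equation*}
The inverse spectral problem on $L^1$ is to decide which of these sets occur.

If the Ricci curvature is bounded below, the shape of the spectrum is constrained by the growth of volume.
Suppose that for every $\varepsilon > 0$
\begin{equation*}
(V_\gamma): \quad \vol B(x,r) \lesssim_\varepsilon e^{(\gamma + \varepsilon) r} \vol B(x,1) \qquad \text{for all $x \in M$, $r \geq 1$.}
\end{equation*}
When $\gamma = 0$, a theorem of Sturm \cite{St93} gives $\sigma_p(M) = \sigma_2(M)$ for all $p$.
For any finite $\gamma$ the spectrum lies in a parabolic region; this is due to Taylor \cite{Ta89} for bounded geometry, and to Charalambous and Lu \cite{CL24} under the Ricci bound alone.
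In \cite[Conjecture 1]{CL24} it is conjectured that, with no curvature assumption, $(V_\gamma)$ still confines the spectrum to a translate of a sector of opening less than $\pi$.

Non-real spectra have been computed in several cases.
On symmetric spaces of non-compact type $\sigma_p(M)$ is a parabolic region \cite{Ta89}, and the same holds up to isolated eigenvalues on many hyperbolic manifolds, including those of finite volume \cite{DST88}.
Inner and outer parabolic bounds are known for conformally compact manifolds \cite{CR23}.
The closest earlier results on the inverse problem are those of Kunstmann \cite{Ku01}, for elliptic operators on planar domains, and Weber \cite{We08}, for a surface.
They show that the $L^p$ spectrum can fill the largest sector permitted by semigroup theory, which for $p=1$ is a half-plane.
As far as we know, in every example computed so far the non-real part of $\sigma_1(M)$ comes from parabolic regions or a half-plane, and no characterisation has been given.

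In this article we characterise the non-real part of $\sigma_1(M)$ for manifolds of finite volume, provided that it avoids the imaginary axis.\footnote{Otherwise $\sigma_1(M)$ contains a progression $i\beta\ZZ$ with $\beta \neq 0$, by Lemma \ref{lem:powers}. So the proviso holds, for instance, whenever $P_t$ is holomorphic on $L^1(M)$.}
Two further conditions are necessary for $S = \sigma_1(M) \cup \RR_+$:
\begin{align*}
(S_2)&: \quad \text{$S$ has no bounded connected component,} \\
(S_3)&: \quad \text{there is $c > 0$ such that $\re z \geq c (\im z)^2$ for all $z \in S$ with $|z| \leq 1$.}
\end{align*}
Our main result, Theorem \ref{thm:main}, is that there are no others.
\emph{Every set $S \supset \RR_+$ with $S \cap i\RR = \{0\}$ that satisfies $(S_1)$--$(S_3)$ is the $L^1$ spectrum of a complete manifold of finite volume, of any given dimension $n \geq 2$.}
Thus one may attach to $\RR_+$ an arbitrary continuum in the open right half-plane, together with its mirror image.
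Our manifolds satisfy $(V_0)$, so the choice $S = \RR_+ \cup (1 + i\RR)$ also shows that the conjecture above fails on $L^1$.

We first solve the corresponding problem for sequences of finite Markov chains with triangular generators.
Their eigenvalues are real, but their resolvents can be unbounded along the sequence at non-real points.
By successively smaller perturbations, designed with Runge's theorem, we shrink the set of these points to $S \sm \RR_+$.
The underlying phenomenon is that of Kakutani's example of a norm limit of nilpotent operators with non-zero spectrum (see \cite{Ri60}), and $(S_2)$ is analogous to the connectedness condition in the description of such limits on Hilbert space \cite{AFV74}.
The main work here is to keep every perturbation Markovian.

We then pass to manifolds.
The approximation of weighted graphs by closed manifolds follows an idea of Colin de Verdi\`ere \cite{CdV87}, though we need it in the supremum norm.
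Weakly coupled compact pieces were used to prescribe $L^2$ essential spectra in \cite{HSS91}, and thickenings of finite graphs strung along a half-line appear in \cite{BCG01,Am21}.

\section*{Notation}

Functions are complex-valued.
Vectors carry the supremum norm and matrices the corresponding operator norm.
A subset of $\CC$ is \emph{symmetric} if it is invariant under conjugation, and a rational function is \emph{real} if it has real coefficients.
We write $\widehat{\CC}$ for the Riemann sphere and $\cl V$ for the closure of $V$.

Let $z \in \CC \sm \RR_+$.
For a matrix $L$ with spectrum in $\RR_+$ we put $N_L(z) := \norm{(L-z)^{-1}}$.
For a complete manifold $M$ of finite volume we let $R_M(z) := (\Delta - z)^{-1}$ be the resolvent on $L^2(M)$, and put
\begin{equation*}
N_M(z) := \sup\{ \norm{R_M(z) g}_\infty : \norm{g}_\infty \leq 1 \} \in (0,\infty].
\end{equation*}

\section{Restrictions on the $L^1$ spectrum}

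Throughout this section $M$ is complete and has finite volume.
Thus $L^\infty \subset L^2 \subset L^1$ and $P_t 1 = 1$.

\begin{lemma}\label{lem:criterion}
Let $z \notin \RR_+$.
Then $z \notin \sigma_1(M)$ if and only if $N_M(z) < \infty$, and in this case $N_M(z) = \norm{(\Delta_1 - z)^{-1}}$.
\end{lemma}

\begin{proof}
Since $\int (R_M(z) f) g = \int f (R_M(z) g)$, the quantity $N_M(z)$ is also the norm of $R_M(z)$ when $L^2$ is given the $L^1$ norm.
The domain of $\Delta_2$ is dense in $L^1$ and invariant under $P_t$, so $\Delta_1$ is the closure of $\Delta_2$ in $L^1$.
Hence $(\Delta_1 - z)^{-1}$ extends $R_M(z)$ if it exists.
Conversely, a continuous extension of $R_M(z)$ to $L^1$ is an inverse of $\Delta_1 - z$.
\end{proof}

The next argument is a quantitative form of a classical device of Perron--Frobenius theory, namely taking powers of a unimodular eigenfunction (see \cite{Ro61}).

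\begin{lemma}\label{lem:powers}
Let $z_j = x_j + iy_j \in \sigma_1(M)$ and let $k_j$ be positive integers.
If $k_j^2 x_j \to 0$ and $k_j y_j \to \beta \in \RR$, then $i\beta \in \sigma_1(M)$.
\end{lemma}

\begin{proof}
By decreasing $x_j \geq 0$ we may assume that $z_j$ is a boundary point of the spectrum, and hence an approximate eigenvalue of the adjoint $\Delta_1^*$ on $L^\infty$.
Put $\varepsilon_j := 1/(jk_j^2)$, and choose $f_j$ with $\norm{f_j}_\infty = 1$ and $\norm{(\Delta_1^* - z_j) f_j}_\infty \leq \varepsilon_j$.
Duhamel's formula gives
\begin{equation*}
\norm{P_t f_j - e^{-tz_j} f_j}_\infty \leq t\varepsilon_j.
\end{equation*}
By elliptic regularity $f_j$ is continuous.
After multiplying it by a unimodular constant we find $o_j \in M$ with $f_j(o_j) \geq 1 - \varepsilon_j$.
Then
\begin{equation*}
P_t\big(|f_j - e^{-ity_j}|^2\big)(o_j) \leq 2 - 2\re\big(e^{ity_j} P_t f_j(o_j)\big) \leq 2(tx_j + \varepsilon_j + t\varepsilon_j).
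\end{equation*}
Let $g_j := f_j^{k_j}$.
As $|a^k - b^k| \leq k|a-b|$ on the closed unit disc, the Cauchy--Schwarz inequality shows that $P_t g_j(o_j) \to e^{-it\beta}$ for every $t > 0$.
For $s > 0$, dominated convergence gives
\begin{equation*}
R_M(i\beta - s) g_j(o_j) = \int_0^\infty e^{(i\beta - s)t} P_t g_j(o_j) \, dt \to 1/s.
\end{equation*}
Thus $N_M(i\beta - s) \geq 1/s$ for all $s > 0$, and the claim follows from Lemma \ref{lem:criterion}.
\end{proof}

\begin{proposition}\label{prop:necessary}
The set $S = \sigma_1(M) \cup \RR_+$ satisfies $(S_1)$ and $(S_2)$.
If $S \cap i\RR = \{0\}$, then it also satisfies $(S_3)$.
\end{proposition}

\begin{proof}
Condition $(S_1)$ holds because $P_t$ is a real contraction semigroup.

Suppose that $S$ has a bounded component.
A compact component of a locally compact Hausdorff space has a compact open neighbourhood (\v{S}ura-Bura's theorem), so $S$ has a non-empty compact, relatively open subset $K$.
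This set is disjoint from the unbounded connected set $\RR_+$.
Take a cycle $\Gamma$ in $\CC \sm S$ with index $1$ on $K$ and index $0$ on $S \sm K$.
Since $R_M$ is holomorphic off $\RR_+$,
\begin{equation*}
R_M(z) = \frac{1}{2\pi i} \int_\Gamma \frac{R_M(\zeta)}{\zeta - z} \, d\zeta \qquad (z \in K).
\end{equation*}
By Lemma \ref{lem:criterion}, $N_M$ is bounded on $\Gamma$.
It is therefore finite on $K$, which contradicts $K \subset \sigma_1(M)$.

Now suppose that $S \cap i\RR = \{0\}$ and that $(S_3)$ fails.
Then there are $z_j = x_j + iy_j \in \sigma_1(M)$ with $|z_j| \leq 1$, $y_j > 0$ and $x_j/y_j^2 \to 0$.
Their accumulation points are imaginary, so $z_j \to 0$.
Lemma \ref{lem:powers} with $k_j = \lfloor 1/y_j \rfloor$ gives $i \in S$, a contradiction.
\end{proof}

\section{Acyclic chains and networks}

\begin{definition}
A \emph{chain} is a finite real square matrix $L$ with non-positive off-diagonal entries and $L\one = 0$, which is upper triangular for some ordering of its index set.
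\end{definition}

Thus $-L$ generates a Markov process which never returns to a state that it has left, and the spectrum of $L$ lies in $\RR_+$.
For a family $\mc{N}$ of chains put $N_{\mc{N}} := \sup_{L \in \mc{N}} N_L$.
We say that $\mc{N}$ is \emph{bounded on} $C \subset \CC \sm \RR_+$ if $N_{\mc{N}}$ is bounded there, and that $\mc{N}$ \emph{blows up on} $U \subset \CC$ if $N_{\mc{N}} = \infty$ at every point of $U \sm \RR_+$.
Note that $N_{\mc{N}}(\bar z) = N_{\mc{N}}(z)$.

Let $\mc{N}^\varepsilon$ be the family of all chains within distance $\varepsilon$ of a finite direct sum of members of $\mc{N}$, with repeated summands allowed.
Since $1/N_L(z)$ is the minimum of $\norm{(L-z)f}$ over unit vectors $f$, we have
\begin{equation}\label{eqn:perturb}
1/N_{\mc{N}^\varepsilon}(z) \geq 1/N_{\mc{N}}(z) - \varepsilon.
\end{equation}

\begin{definition}
A \emph{network} consists of a probability row vector $\alpha$ and an upper triangular matrix $A$ with positive diagonal, non-positive off-diagonal entries, and $A\one \geq 0$.
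It describes the process with initial law $\alpha$ and generator $-A$, which exits from a state $x$ at rate $(A\one)(x)$.
Let $\tau$ be the exit time.
The \emph{transfer function} and the \emph{dispersion} of the network are
\begin{equation*}
\Phi(z) := \alpha (A - z)^{-1} A\one, \qquad d(\Phi) := \frac{\Var \tau}{2\,\EE \tau}.
\end{equation*}
\end{definition}

The function $\Phi$ is real and rational, vanishes at infinity, and has its poles in $(0,\infty)$.
It equals $\EE e^{z\tau}$ on a neighbourhood of $\{\re z \leq 0\}$.
We write
\begin{equation*}
U(\Phi) := \{z \in \CC : |\Phi(z)| > 1\},
\end{equation*}
poles included.
This is an open subset of $\{\re z > 0\}$.

Running networks one after another multiplies their transfer functions, and choosing between networks at random forms a convex combination.
A \emph{repetition} of a network is the chain obtained by running $k \geq 1$ copies of it one after another and then entering an absorbing state.

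\begin{lemma}\label{lem:repeat}
Consider a network with transfer function $\Phi$.
\begin{enumerate}[(i)]
\item The family of its repetitions blows up on $U(\Phi)$, and is bounded on each compact set $C \subset \CC \sm \RR_+$ on which $|\Phi| < 1$.
\item If $d(\Phi) < c$, then $U(\Phi)$ contains every sufficiently small $z \neq 0$ such that $\re z \geq c(\im z)^2$.
\item There are arbitrarily small open neighbourhoods $D$ of $0$, free of poles of $\Phi$, such that $D \cap U(\Phi)$ is connected, symmetric, and meets $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the $k$-fold repetition, and let $(L-z)f = g$.
Write $f_j$, $g_j$ for the restrictions to the $j$th copy, and put $F_j := \alpha f_j$.
Let $F_{k+1}$ be the value of $f$ at the absorbing state, where $f = -g/z$.
Then
\begin{equation*}
f_j = (A-z)^{-1}(g_j + F_{j+1} A\one), \qquad F_j = \Phi(z) F_{j+1} + \alpha (A-z)^{-1} g_j.
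\end{equation*}
A geometric series gives the bound on $C$.
If $g$ is the indicator of the absorbing state, then $F_1 = -\Phi(z)^k/z$.
This proves (i).

For small $z = x + iy$ we have
\begin{equation*}
\log|\Phi(z)| = x\,\EE\tau + \tfrac12 (x^2 - y^2) \Var\tau + O(|z|^3).
\end{equation*}
When $y^2 \leq x/c$ this is at least $(1 - d(\Phi)/c)\,x\,\EE\tau - O(x^{3/2})$, which proves (ii).

Finally $\log\Phi$ is conformal near $0$, with derivative $\EE\tau > 0$ at $0$.
For (iii), let $D$ be the image of a small disc centred at $0$ under its local inverse.
\end{proof}

\begin{example}\label{eg:single}
A single state with exit rate $\Lambda$ has $\Phi(z) = \Lambda/(\Lambda - z)$ and $d(\Phi) = 1/(2\Lambda)$.
Here $U(\Phi)$ is the disc $|z - \Lambda| < \Lambda$.
These discs exhaust the open right half-plane, so the family of all chains blows up on that half-plane.
\end{example}

We also need chains that blow up at distant points while remaining under control on a given compact set.
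Their construction is independent of the rest of the argument, and is given in Section \ref{sec:far}.

\begin{lemma}\label{lem:far}
There are families of chains $\mc{F}_R$, decreasing in $R \geq 1$, such that $\mc{F}_R$ blows up on $\{\re z > 0,\ |z| > R\}$, and such that for each compact $C \subset \CC \sm \RR_+$ the family $\mc{F}_R$ is bounded on $C$ when $R$ is large enough.
\end{lemma}

\section{Chains with prescribed resolvent blow-up}

In this section $\mc{N}$ is a family of chains containing all chains with at most two states.
A network is \emph{$\varepsilon$-built from $\mc{N}$} if it is obtained from a finite direct sum of members of $\mc{N}$ by adding jumps and exits whose total rate at each state is at most $\varepsilon$.
This property is preserved when networks are run one after another or chosen at random.
The repetitions of such a network belong to $\mc{N}^{2\varepsilon}$.

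For $\eta > 0$ let $\mc{R}_\eta$ be the algebra of rational functions that are finite at infinity and have all their poles in $[\eta,\infty)$.
Once $\eta$ is chosen we write
\begin{equation*}
u(z) := \frac{\eta}{\eta - z}.
\end{equation*}
The following lemma says that slow jumps suffice to produce an essentially arbitrary rational function, as long as it is small away from the set where $\mc{N}$ blows up.

\begin{lemma}\label{lem:synthesis}
Let $\eta > 0$, let $\Gamma \subset \CC$ be compact, and suppose that $\mc{N}$ blows up on $\Gamma - \eta$.
Then there is $\kappa > 0$ with the following property.
For every real $\varphi \in \mc{R}_\eta$ with $|\varphi| \leq \kappa$ on $\CC \sm \Gamma$, there is a network $\eta$-built from $\mc{N}$ with $\EE\tau^2 \leq 12\eta^{-2}$ and transfer function
\begin{equation}\label{eqn:synthesis}
\Phi = G(u) + u(1-u)\varphi,
\end{equation}
where $G$ is a polynomial such that $|G(u)| \leq |u|$ when $|u| \leq 1$.
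\end{lemma}

\begin{proof}
Call a function \emph{elementary} if it has the form
\begin{equation}\label{eqn:elementary}
f(z) = \eta \big((L + \eta - z)^{-1} b\big)(x),
\end{equation}
where $L \in \mc{N}$, $x$ is a state of $L$, and $b$ is a vector with entries in $[-1,1]$.
Elementary functions are real and belong to $\mc{R}_\eta$.
If $X$ is the process generated by $-L$ started at $x$, and $T$ is an independent exponential time of rate $\eta$, then
\begin{equation}\label{eqn:prob}
f(z) = \EE\big[e^{zT} b(X_T)\big] \qquad (\re z \leq 0).
\end{equation}
The two-state chains show that $\eta/(\lambda - z)$ is elementary for all $\lambda \geq \eta$.
Hence every $\varphi \in \mc{R}_\eta$ is a finite sum $\sum_j a_j F_j$, where $a_j \in \CC$ and $F_j$ is a product of $\ell_j \geq 0$ elementary functions.
Put
\begin{equation*}
\norm{\varphi}_* := \inf \sum_j |a_j| 2^{\ell_j},
\end{equation*}
the infimum being over all such representations.
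This is submultiplicative, and by \eqref{eqn:prob} it dominates $\sup_{\re z \leq 0} |\varphi(z)|$.
It is therefore a norm, and the completion $\mc{A}$ of $\mc{R}_\eta$ is a commutative unital Banach algebra.

Let $\chi$ be a character of $\mc{A}$, and write $\chi(u) = u(\zeta)$ with $\zeta \in \widehat{\CC} \sm \{\eta\}$.
For $\lambda > \eta$ the function $u - u(\lambda)$ is invertible in $\mc{R}_\eta$, so $\zeta \notin [\eta,\infty)$.
The inverses of these functions, together with $u$, generate $\mc{R}_\eta$.
Thus $\chi(\varphi) = \varphi(\zeta)$ for all $\varphi \in \mc{R}_\eta$.
In particular $|f(\zeta)| \leq \norm{f}_* \leq 2$ for every elementary $f$, which gives $N_{\mc{N}}(\zeta - \eta) \leq 4/\eta$.
It follows that $\zeta \notin \Gamma$.

The spectrum of $u$ in $\mc{A}$ therefore lies in the open set $u(\widehat{\CC} \sm \Gamma)$.
Applying the holomorphic functional calculus of $u$ to $\varphi \circ u^{-1}$, with a fixed contour in this set, we obtain
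\begin{equation*}
\norm{\varphi}_* \lesssim \sup_{\CC \sm \Gamma} |\varphi| \qquad (\varphi \in \mc{R}_\eta).
\end{equation*}
Choose $\kappa$ so that $|\varphi| \leq \kappa$ on $\CC \sm \Gamma$ implies $\norm{2\varphi}_* < 1$.

Let $\varphi$ be as in the statement.
Then $2\varphi = \sum_j a_j F_j$ with $\sum_j |a_j| 2^{\ell_j} < 1$, and we may replace each $a_j$ by its real part.
By adding two cancelling constant terms we arrange that
\begin{equation*}
\sum_j |a_j| = 1, \qquad \sum_j |a_j| 2^{\ell_j} \leq 2.
\end{equation*}
The network carries a sign $\xi \in \{1,-1\}$ as part of its state, and runs as follows.
\begin{itemize}
\item Choose $j$ with probability $|a_j|$, and set $\xi = \sgn a_j$.
\item For each factor \eqref{eqn:elementary} of $F_j$ in turn, run the chain $L$ from $x$ for an exponential time of rate $\eta$.
If it is then in the state $y$, multiply $\xi$ by a fresh random sign of mean $b(y)$.
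\item Finally wait for one further exponential time of rate $\eta$ if $\xi = 1$, or for two if $\xi = -1$, and exit.
\end{itemize}
Each factor uses two copies of $L$, one for each sign, and the waiting states are copies of the one-state chain.
All added jumps lead to later stages.
So this is a network, and it is $\eta$-built from $\mc{N}$.

Let $\tau'$ be the time at which the final wait begins.
Given $j$, formula \eqref{eqn:prob} and independence yield $\EE e^{z\tau'} = u^{\ell_j}$ and $\EE[\xi e^{z\tau'}] = (\sgn a_j) F_j$.
Therefore
\begin{equation*}
\Phi = \frac{u + u^2}{2} \sum_j |a_j| u^{\ell_j} + \frac{u - u^2}{2} \sum_j a_j F_j,
\end{equation*}
which has the form \eqref{eqn:synthesis}.
Given $j$, the exit time is at most a sum of $\ell_j + 2$ independent exponential times of rate $\eta$.
Since $(\ell+2)(\ell+3) \leq 6 \cdot 2^\ell$, we get $\EE\tau^2 \leq 12\eta^{-2}$.
\end{proof}

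We use Runge's theorem in the following form.
If $V \subset \CC$ is bounded, open and connected, and $\lambda \in V$, then every function holomorphic near $\widehat{\CC} \sm V$ is a uniform limit on $\widehat{\CC} \sm V$ of polynomials in $1/(\lambda - z)$.
Our targets will commute with conjugation, $V$ will be symmetric and $\lambda$ will be real.
We can then make an approximant $\varphi$ real by averaging $\varphi(z)$ and $\overline{\varphi(\bar z)}$.

\begin{lemma}\label{lem:peak}
Suppose that $\mc{N}$ blows up on a connected symmetric open set $O \subset \{\re z > 0\}$.
Let $\zeta \in O$, let $C$ be a compact set disjoint from $O \cup \RR_+$, and let $\varepsilon > 0$.
Then there is a network $\varepsilon$-built from $\mc{N}$ with $\zeta \in U(\Phi)$ and $|\Phi| < 1$ on $C$.
\end{lemma}

\begin{proof}
Choose a connected symmetric open set $V \Subset O$ containing $\zeta$ and a real point $\lambda \neq \zeta$.
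Take $\eta < \min(\varepsilon,\lambda)$ so small that $\cl V - \eta \subset O$ and $|u| \leq 1/4$ on $C \cup \{\zeta\}$.
Let $\kappa$ be given by Lemma \ref{lem:synthesis} for $\Gamma = \cl V$.

Apply Runge's theorem to the connected set $V \sm \{\zeta,\bar\zeta\}$, with a target that vanishes near $\widehat{\CC} \sm V$ and is a large real constant near $\zeta$ and $\bar\zeta$.
We get a real $\varphi \in \mc{R}_\eta$ with $|\varphi| \leq \min(\kappa,1)$ off $V$ and $|u(1-u)\varphi| > 2$ at $\zeta$.
The function \eqref{eqn:synthesis} satisfies $|\Phi(\zeta)| > 1$, while $|\Phi| \leq \frac14 + \frac{5}{16}$ on $C$.
\end{proof}

Finitely many of these networks suffice for a compact subset of $O$.
They need not suffice near the origin, where we must also keep the dispersion small.

\begin{lemma}\label{lem:clock}
Suppose that $\mc{N}$ contains the repetitions of a network with transfer function $w$, where $d(w) < c$.
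Let $C \subset \CC \sm \RR_+$ be compact and let $\varepsilon > 0$.
Then there is a network $\varepsilon$-built from $\mc{N}$ whose transfer function $W$ satisfies $d(W) < c$, and $|W| < 1$ on $C$.
\end{lemma}

\begin{proof}
Take $D$ as in Lemma \ref{lem:repeat}(iii) for $w$, disjoint from $C$.
Choose $r > 0$ with $\{|z| \leq 2r\} \subset D$.
We may assume that $\varepsilon \leq r/3$.
Adding an exit of rate $\varepsilon$ at the absorbing state of the $m$-fold repetition gives a network $\varepsilon$-built from $\mc{N}$, with transfer function
\begin{equation*}
v(z) = w(z)^m \frac{\varepsilon}{\varepsilon - z}.
\end{equation*}
As $d(v) \to d(w)$ when $m \to \infty$, we can fix $m$ with $d(v) < c$.
We will cancel a high power of $v$ on $C$ by a correction that is run with very small probability.

For $|z| \geq r$ we have $|v| \leq |w|^m/2$.
Hence
\begin{equation*}
E := \{z : |z| \geq r,\ |v(z)| \geq 3/4\}
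\end{equation*}
is a compact subset of $U(w)$.
Choose a connected symmetric open set $V \Subset D \cap U(w)$ containing $E_0 := E \cap \{|z| \leq 2r\}$ and a real point $\lambda$, and put $\Gamma := E \cup \cl V$.
Fix $\eta > 0$ smaller than $\varepsilon$, $\lambda$ and all poles of $w$, and such that $\Gamma - \eta \subset U(w)$.
By Lemma \ref{lem:repeat}(i), Lemma \ref{lem:synthesis} applies to $\eta$ and $\Gamma$.

For $k \geq 1$ put
\begin{equation*}
H_k := \frac{v^k}{u(1-u)} = -\frac{(\eta - z)^2}{\eta z}\, v^k.
\end{equation*}
Implicit constants below do not depend on $k$.
Since $v$ vanishes at infinity, $H_1$ is bounded on $\{|z| \geq r\} \sm E$, and so
\begin{equation}\label{eqn:Hk}
|H_k| \lesssim (3/4)^k \qquad \text{on $\{|z| \geq r\} \sm E$.}
\end{equation}
Let $\theta$ be a smooth real radial function equal to $0$ for $|z| \leq r$ and to $1$ for $|z| \geq 2r$.
With $dA$ denoting area, define
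\begin{equation*}
g_k(z) := \theta(z) H_k(z) - \frac{1}{\pi} \int_{\CC \sm E} \frac{H_k(\zeta)\, \bar\partial\theta(\zeta)}{z - \zeta} \, dA(\zeta).
\end{equation*}
By \eqref{eqn:Hk} the integral is $O((3/4)^k)$, uniformly in $z$.
Away from the poles of $w$ we have $\bar\partial g_k = \one_E H_k \bar\partial\theta$.
So $g_k$ is meromorphic on $\widehat{\CC} \sm E_0$, with poles only at those of $w$, and its principal parts lie in $\mc{R}_\eta$.
Subtract them, apply Runge's theorem to $V$, add them back, and symmetrise.
This produces a real $\varphi_k \in \mc{R}_\eta$ with $|\varphi_k - \theta H_k| \lesssim (3/4)^k$ off $V$.
Consequently
\begin{equation}\label{eqn:phik}
|\varphi_k| \lesssim (3/4)^k \ \text{ on $\CC \sm \Gamma$}, \qquad |\varphi_k - H_k| \lesssim (3/4)^k \ \text{ on $C$}.
\end{equation}

Let $\delta := k^{-3}$.
For large $k$, Lemma \ref{lem:synthesis} applies to $\varphi = -(1-\delta)\delta^{-1}\varphi_k$ and yields a network with transfer function $\Phi_k$.
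Run this network with probability $\delta$, and otherwise run $k$ successive copies of the network for $v$.
The result is $\varepsilon$-built from $\mc{N}$, and its transfer function is
\begin{equation*}
W_k = (1-\delta) v^k + \delta\Phi_k = \delta G_k(u) + (1-\delta)\, u(1-u)(H_k - \varphi_k).
\end{equation*}
Since $|u| \leq 1/2$ on $C$, \eqref{eqn:phik} shows that $W_k \to 0$ uniformly on $C$.

Let $\mu$ and $\nu$ be the mean and variance of the exit time for $v$.
The exit times for $\Phi_k$ have bounded second moments.
So the exit time for $W_k$ has mean $k\mu + O(k^{-2})$ and second moment $k^2\mu^2 + k\nu + O(k^{-1})$, and its variance is $k\nu + O(k^{-1})$.
Thus $d(W_k) \to d(v) < c$, and we take $W = W_k$ with $k$ large.
\end{proof}

For the rest of this section we fix a set $S \supset \RR_+$ with $S \cap i\RR = \{0\}$ which satisfies $(S_1)$--$(S_3)$, and we let $c$ be the constant in $(S_3)$.

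\begin{definition}
A family of chains is \emph{admissible} if
\begin{itemize}
\item it contains all chains with at most two states, and contains $\mc{F}_R$ for some $R$,
\item it contains the repetitions of some network of dispersion less than $c$,
\item it blows up on an open set containing $S \sm \{0\}$.
\end{itemize}
\end{definition}

By Example \ref{eg:single}, the family of all chains is admissible.

\begin{proposition}\label{prop:step}
Let $\mc{N}$ be admissible, let $C \subset \CC \sm S$ be compact, and let $\varepsilon > 0$.
Then $\mc{N}^{2\varepsilon}$ contains an admissible family that is bounded on $C$.
\end{proposition}

\begin{proof}
We may assume that $C$ is symmetric.
Let $U$ be the largest open subset of $\{\re z > 0\} \sm C$ on which $\mc{N}$ blows up.
It is symmetric and contains $S \sm \{0\}$.
Let $O$ be the component of $U$ that contains $(0,\infty)$; it too is symmetric.

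We claim that $S \sm \{0\} \subset O$.
By Lemma \ref{lem:far}, $O$ contains the connected set $\{\re z > 0,\ |z| > R\}$ for large $R$.
By Lemma \ref{lem:repeat} and $(S_3)$, it also contains all sufficiently small non-zero points of $S$.
Hence the set
\begin{equation*}
S \sm (O \cup \{0\}) = S \cap (U \sm O)
\end{equation*}
is both compact and relatively open in $S$.
It is empty by $(S_2)$, which proves the claim.

Choose $R$ so large that $\mc{F}_R$ is contained in $\mc{N}$ and bounded on $C$, and let $W$ be given by Lemma \ref{lem:clock}.
By Lemma \ref{lem:repeat}(ii), the set
\begin{equation*}
\{z \in S : 0 < |z| \leq R\} \sm U(W)
\end{equation*}
is a compact subset of $O$.
It is therefore covered by finitely many sets $U(\Phi_1), \ldots, U(\Phi_l)$ coming from Lemma \ref{lem:peak}.

Let $\mc{N}'$ consist of the chains with at most two states, the family $\mc{F}_R$, and the repetitions of the networks for $W, \Phi_1, \ldots, \Phi_l$.
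Then $\mc{N}' \subset \mc{N}^{2\varepsilon}$, and $\mc{N}'$ is admissible by Lemma \ref{lem:repeat}(i).
The same lemma bounds the repetitions on $C$.
Finally, the two-state chain $L$ with jump rate $q \geq 0$ satisfies
\begin{equation}\label{eqn:twostate}
\frac{1}{|q - z|} \leq N_L(z) \leq \frac{2}{|q - z|} + \frac{1}{|z|},
\end{equation}
so the chains with at most two states are bounded on $C$ as well.
\end{proof}

\begin{corollary}\label{cor:sequence}
There is a sequence of chains $(L_j)$ such that
\begin{enumerate}[(i)]
\item $\sup_j N_{L_j}(z) < \infty$ for every $z \notin S$,
\item $\limsup_j N_{L_j}(z) = \infty$ for every $z$ in a dense subset of $S \sm \RR_+$,
\item every two-state chain with rational jump rate occurs infinitely often.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\CC \sm S$ as an increasing union of non-empty compact sets $C_j$.
By Proposition \ref{prop:step} we can choose inductively admissible families $\mc{N}_j$, bounded on $C_j$, such that
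\begin{equation*}
\mc{N}_{j+1} \subset \mc{N}_j^{\varepsilon_j}, \qquad \varepsilon_j := 2^{-j} \big/ \sup_{C_j} N_{\mc{N}_j}.
\end{equation*}
By \eqref{eqn:perturb} we have $N_{\mc{N}_{j+1}} \leq (1 - 2^{-j})^{-1} N_{\mc{N}_j}$ on $C_j$.
Hence $\sup_{j \geq i} N_{\mc{N}_j} < \infty$ on $C_i$.
Each individual chain has finite resolvent norm off $\RR_+$, so (i) holds for every choice of $L_j \in \mc{N}_j$.

We use the odd indices to arrange (iii).
If $S = \RR_+$, the other $L_j$ may be arbitrary.
Otherwise let $(z_j)$ visit each point of a countable dense subset of $S \sm \RR_+$ infinitely often, and choose $L_{2j} \in \mc{N}_{2j}$ with $N_{L_{2j}}(z_j) > j$.
\end{proof}

\section{The $L^1$ spectrum of thickened chains}

Fix $n \geq 2$, and fix a smooth even function $h \geq 1$ on $\RR$ which is non-decreasing on $\RR_+$ and equals $|t|$ for $|t| \geq 2$.

\begin{definition}
Suppose that two points of a possibly disconnected $n$-manifold are the centres of disjoint Euclidean balls of radius $2r$, and let $0 < \rho \leq r/4$.
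To join them by an \emph{$(r,\rho)$-neck} is to replace the two concentric balls of radius $r$ by
\begin{equation*}
Z = [-r,r] \times \mathbb{S}^{n-1}, \qquad \text{with metric } dt^2 + \rho^2 h(t/\rho)^2 g_{\mathbb{S}^{n-1}}.
\end{equation*}
\end{definition}

The result is a smooth Riemannian manifold.
The part $|t| \leq 2\rho$ has volume $O(\rho^n)$.
We identify its complement with the original manifold minus two balls of radius $2\rho$.

Since $-\Delta(t^2) \geq 2$ on $Z$, the maximum principle, applied to the real parts of unimodular multiples of $f$, gives
\begin{equation}\label{eqn:maxprinciple}
\sup_Z |f| \leq \sup_{\partial Z} |f| + \frac{r^2}{2} \norm{\Delta f}_{L^\infty(Z)}.
\end{equation}
The same estimate holds on a Euclidean ball of radius $r$.

Let $\psi = \psi(t)$ be the harmonic function on $Z$ with $\psi(-r) = 1$ and $\psi(r) = 0$.
Its derivative is proportional to $h(t/\rho)^{1-n}$.
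If $f_\pm$ denotes the average of $f$ over $\{t = \pm r\}$, then
\begin{equation}\label{eqn:flux}
\int_Z \nabla f \cdot \nabla\psi = \operatorname{cap}(Z)\,(f_- - f_+), \qquad \operatorname{cap}(Z) := \frac{|\mathbb{S}^{n-1}|}{\int_{-r}^r (\rho h(t/\rho))^{1-n} \, dt}.
\end{equation}
For fixed $r$ the capacity is positive and continuous in $\rho$, and it tends to $0$ as $\rho \to 0$ because $n \geq 2$.
In this limit $\psi(t) \to 1$ for $t < 0$ and $\psi(t) \to 0$ for $t > 0$.

\begin{lemma}\label{lem:thicken}
Let $L$ be a chain, let $C \subset \CC \sm \RR_+$ be compact, and let $\delta > 0$.
There is a closed connected $n$-manifold $X$, flat on a non-empty open set and with volume and diameter less than $\delta$, such that $|N_X - N_L| < 1$ on $C$.
\end{lemma}

\begin{proof}
We first make $L$ reversible.
Order the states so that $L$ is upper triangular, and perturb it slightly so that $L_{ij} < 0$ whenever $i < j$.
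For a large number $Q$ put $m_i := Q^i$ and $\omega_{ij} = \omega_{ji} := -m_i L_{ij}$ for $i < j$.
The matrix
\begin{equation*}
(L'v)_i := \frac{1}{m_i} \sum_{j \neq i} \omega_{ij} (v_i - v_j)
\end{equation*}
has spectrum in $\RR_+$ and tends to $L$ as $Q \to \infty$.
So it suffices to approximate $N_{L'}$ uniformly on $C$.

Take flat tori $T_i$ of volume $m_i$.
For small $\varepsilon > 0$, join each pair $T_i$, $T_j$ by a neck of capacity $\varepsilon^2\omega_{ij}$, keeping the centres and the parameter $r$ fixed, with all the balls involved disjoint.
The parameters $\rho$ then tend to $0$ with $\varepsilon$.
Call the resulting manifold $Y_\varepsilon$, and let $X_\varepsilon$ be $Y_\varepsilon$ with distances multiplied by $\varepsilon$.
The volume and diameter of $X_\varepsilon$ tend to $0$.
We compute on $Y_\varepsilon$, so that the Laplacian of $X_\varepsilon$ is $\varepsilon^{-2}\Delta$.
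It is enough to show that $N_{X_\varepsilon}(z_\varepsilon) \to N_{L'}(z)$ whenever $\varepsilon \to 0$ along a sequence and $z_\varepsilon \to z$ in $C$.

Suppose that $f_\varepsilon$ and $g_\varepsilon = (\varepsilon^{-2}\Delta - z_\varepsilon) f_\varepsilon$ are uniformly bounded.
Then $\norm{\Delta f_\varepsilon}_\infty$ and $\int |\nabla f_\varepsilon|^2$ are $O(\varepsilon^2)$.
By interior elliptic estimates, along a subsequence $f_\varepsilon$ converges locally uniformly on each punctured torus $T_i$ to a constant $v_i$.
By \eqref{eqn:maxprinciple},
\begin{equation}\label{eqn:supconv}
\norm{f_\varepsilon}_\infty \to \norm{v}.
\end{equation}
Let $\psi_i$ be the continuous function that is harmonic in the necks and, outside them, equals $1$ on $T_i$ and $0$ on the other tori.
The $\psi_i$ form a partition of unity, with $\int \psi_i \to m_i$ and $\int \psi_i\psi_j \to m_i\delta_{ij}$.
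By \eqref{eqn:flux},
\begin{equation}\label{eqn:limit}
\int g_\varepsilon \psi_i = \varepsilon^{-2} \int \nabla f_\varepsilon \cdot \nabla\psi_i - z_\varepsilon \int f_\varepsilon\psi_i \to m_i \big((L' - z)v\big)_i.
\end{equation}

First choose $f_\varepsilon$ with $\norm{f_\varepsilon}_\infty = 1$ and $\norm{g_\varepsilon}_\infty \leq 1/N_{X_\varepsilon}(z_\varepsilon) + \varepsilon$.
These $g_\varepsilon$ are uniformly bounded, since constant functions show that $N_{X_\varepsilon}(z_\varepsilon) \geq 1/|z_\varepsilon|$.
Every subsequence has a further subsequence along which \eqref{eqn:supconv} and \eqref{eqn:limit} hold.
Along it $\norm{v} = 1$ and $1/N_{L'}(z) \leq \norm{(L'-z)v} \leq \liminf \norm{g_\varepsilon}_\infty$.
Therefore $\limsup N_{X_\varepsilon}(z_\varepsilon) \leq N_{L'}(z)$.

Next take $g_\varepsilon = \sum_i b_i\psi_i$ with $\norm{b} \leq 1$.
The corresponding $f_\varepsilon$ are uniformly bounded by what we have just proved, and \eqref{eqn:limit} gives $v = (L'-z)^{-1}b$.
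By \eqref{eqn:supconv}, $\liminf N_{X_\varepsilon}(z_\varepsilon) \geq N_{L'}(z)$.
\end{proof}

Now let $X_1, X_2, \ldots$ be closed connected $n$-manifolds with $\sum_j \vol X_j < \infty$, where $X_j$ is flat near two distinct points $p_j^-$ and $p_j^+$.
Fix radii $r_j \to 0$ such that the balls of radius $2r_j$ about $p_j^+$ and $p_{j+1}^-$ are Euclidean, and all these balls are disjoint.
Let $M$ be obtained by joining $p_j^+$ to $p_{j+1}^-$ by an $(r_j,\rho_j)$-neck for every $j$.

\begin{lemma}\label{lem:string}
The radii $\rho_j$ can be chosen so that $M$ has finite volume and, provided that $M$ is complete, the following hold for all $z \notin \RR_+$:
\begin{enumerate}[(i)]
\item if $\sup_j N_{X_j}(z) < \infty$, then $N_M(z) < \infty$,
\item $\limsup_j N_{X_j}(z) \leq N_M(z) + 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always require $\rho_j \leq 2^{-j}$.
Then $\vol M$ is bounded independently of the choice of the $\rho_j$.
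Completeness does not depend on this choice either, since it alters distances by a bounded amount, and we assume that it holds.
Let $B_j$ be the part of $X_j$ outside the interiors of the necks, and put
\begin{equation*}
K_j := \{z : |z| \leq j,\ \operatorname{dist}(z,\RR_+) \geq 1/j\}.
\end{equation*}
Say that $g \in L^\infty(M)$ and $\tilde g \in L^\infty(X_j)$ \emph{match} if both are bounded by $1$ and they agree on $X_j$ minus the balls of radii $2\rho_{j-1}$ and $2\rho_j$ about $p_j^-$ and $p_j^+$.

We claim that for each $j \geq 2$ there is $\rho_j^* > 0$ such that, if $\rho_{j-1}, \rho_j \leq \rho_j^*$, then whatever the other radii are,
\begin{equation}\label{eqn:match}
|R_M(z) g - R_{X_j}(z) \tilde g| \leq 1 \quad \text{on $B_j$}
\end{equation}
for all $z \in K_j$ and all matching $g$, $\tilde g$.

Suppose not, and take a sequence of counterexamples with $j$ fixed and $\rho_{j-1}, \rho_j \to 0$.
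The functions $f = R_M(z) g$ are uniformly bounded in $H^1(M)$, by the spectral theorem and the bound on the volume.
Pass to a subsequence along which $z \to z_\infty$ and $\tilde g \to g_\infty$ weak-$*$.
By interior elliptic estimates we may also assume that $f$ converges locally uniformly on $X_j \sm \{p_j^\pm\}$.
The limit $f_\infty$ has finite $H^1$ norm and solves $(\Delta - z_\infty) f_\infty = g_\infty$ away from the two points.
Points have zero capacity when $n \geq 2$, so $f_\infty \in H^1(X_j)$ and the equation holds on all of $X_j$.
Thus $f_\infty = R_{X_j}(z_\infty) g_\infty$.
By elliptic estimates on $X_j$, the functions $R_{X_j}(z)\tilde g$ converge uniformly to the same limit.
This contradiction proves the claim.
We choose the $\rho_j$ so that \eqref{eqn:match} holds for all $j \geq 2$.

Fix $z \notin \RR_+$, so that $z \in K_j$ for large $j$.
For (i), let $\norm{g}_\infty \leq 1$ and $f = R_M(z)g$.
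By \eqref{eqn:match}, $f$ is bounded on $B_j$ uniformly for large $j$.
Since $|\Delta f| \leq |z||f| + 1$ and $r_j \to 0$, estimate \eqref{eqn:maxprinciple} then bounds $f$ uniformly on all but finitely many necks.
The rest of $M$ is relatively compact, and $f$ is continuous.
So $R_M(z)$ maps $L^\infty$ into itself, and it is bounded there by the closed graph theorem.

For (ii), let $\norm{\tilde g}_\infty \leq 1$ and $\tilde f = R_{X_j}(z)\tilde g$, with $j$ large.
Choosing a matching $g$ gives $|\tilde f| \leq N_M(z) + 1$ on $B_j$.
Estimate \eqref{eqn:maxprinciple} on the two balls that form $X_j \sm B_j$ yields
\begin{equation*}
\norm{\tilde f}_\infty \leq N_M(z) + 1 + \tfrac12 \max(r_{j-1},r_j)^2 \big(|z| \norm{\tilde f}_\infty + 1\big).
\end{equation*}
Take the supremum over $\tilde g$ and let $j \to \infty$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n \geq 2$, and let $S \subset \CC$ satisfy $\RR_+ \subset S$ and $S \cap i\RR = \{0\}$.
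The following are equivalent.
\begin{enumerate}[(a)]
\item $S = \sigma_1(M) \cup \RR_+$ for some complete Riemannian manifold $M$ of finite volume.
\item $S$ satisfies $(S_1)$, $(S_2)$ and $(S_3)$.
\item $S = \sigma_1(M)$ for some complete connected $n$-dimensional Riemannian manifold $M$ of finite volume such that
\begin{equation}\label{eqn:volume}
\vol B(x,r) \lesssim r^{3n} \vol B(x,1) \qquad (x \in M,\ r \geq 1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Proposition \ref{prop:necessary}.
Assume (b), and let $(L_j)$ be given by Corollary \ref{cor:sequence}.
Let $X_{2j}$ be given by Lemma \ref{lem:thicken} for $L = L_j$, $C = K_j$ and $\delta = 2^{-j}$, with two marked points in its flat part.
Let $X_{2j-1}$ be the torus $\RR^n/(s_j\ZZ)^n$, where $s_j := j^{-3/4}$, with marked points at distance $s_j/2$.
The volumes are summable because $n \geq 2$.

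On the unit torus, $(\Delta - z)^{-1}$ is bounded on the mean-zero functions in $L^\infty$, uniformly for $z$ near $0$.
By scaling, for each $z \notin \RR_+$,
\begin{equation}\label{eqn:torus}
N_{X_{2j-1}}(z) \leq 1/|z| + O(s_j^2) \qquad (j \to \infty).
\end{equation}
Choose sufficiently small radii $r_j \leq 2^{-j}/100$, and form $M$ as in Lemma \ref{lem:string}.

Call the union of $B_{2j-1}$, $B_{2j}$ and the necks that follow them the $j$th cell.
It has volume $\simeq s_j^n$ and diameter $\lesssim s_j$, and a path that crosses it has length $\gtrsim s_j$.
Since $\sum_j s_j = \infty$, the manifold $M$ is complete.

Let $x$ lie in the $j$th cell.
For large $j$ the ball $B(x,1)$ contains $\gtrsim j^{3/4}$ cells of index $\simeq j$.
So $\vol B(x,1) \gtrsim j^{3/4} s_j^n$, and by compactness this holds for all $j$.
There is $a > 0$ such that, for $1 \leq r \leq aj^{1/4}$, the ball $B(x,r)$ meets $\lesssim rj^{3/4}$ cells, all of index $\simeq j$.
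In this range $\vol B(x,r) \lesssim r \vol B(x,1)$.
For $r > aj^{1/4}$ we have $\vol B(x,r) \leq \vol M \lesssim r^{3n} s_j^n$.
This proves \eqref{eqn:volume}.

It remains to identify the spectrum, using Lemma \ref{lem:criterion}.
If $z \notin S$, then $\sup_j N_{X_j}(z) < \infty$ by Corollary \ref{cor:sequence}(i) and \eqref{eqn:torus}.
Lemma \ref{lem:string}(i) gives $z \notin \sigma_1(M)$.
In the other direction, Lemma \ref{lem:string}(ii) gives
\begin{equation*}
N_M(z) \geq \limsup_j N_{L_j}(z) - 2 \qquad (z \notin \RR_+).
\end{equation*}
By Corollary \ref{cor:sequence}(ii), $\sigma_1(M)$ contains a dense subset of $S \sm \RR_+$.
By Corollary \ref{cor:sequence}(iii) and \eqref{eqn:twostate}, $N_M$ is unbounded near each rational $q \geq 0$, so $q \in \sigma_1(M)$.
As $\sigma_1(M)$ is closed, it equals $S$.
\end{proof}

\begin{corollary}
Let $K$ be a compact subset of $\{\re z > 0\}$.
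Then $\RR_+ \cup K$ is the $L^1$ spectrum of a complete $n$-manifold of finite volume if and only if it is symmetric and connected.
\end{corollary}

\begin{proof}
Condition $(S_3)$ is automatic, and every component other than the one containing $\RR_+$ is bounded.
\end{proof}

Since \eqref{eqn:volume} implies $(V_0)$, the choice $S = \RR_+ \cup (1 + i\RR)$ gives the following.

\begin{corollary}
In every dimension $n \geq 2$ there is a complete manifold satisfying $(V_0)$ whose $L^1$ spectrum contains a vertical line.
In particular \cite[Conjecture 1]{CL24} fails for functions and $p = 1$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} does not describe spectra that contain non-zero imaginary points, nor does it say which proper subsets of $\RR_+$ can accompany a given non-real part.
Finite volume was used in proving that $(S_2)$ is necessary, and our manifolds come with no control on curvature or topology.
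We make no claim about the inverse problem for $1 < p < \infty$.
\end{remark}

\section{Proof of Lemma \ref{lem:far}}\label{sec:far}

We use Kato's formula for the resolvent of a fractional power \cite{Ka60}.
Let $B$ be a matrix with $\norm{t(t+B)^{-1}} \leq 1$ for all $t > 0$, let $0 < \gamma < 1$, and let $\lambda \neq 0$ satisfy $|\arg\lambda| < \pi(1-\gamma)$.
Then
\begin{equation*}
(\lambda + B^\gamma)^{-1} = \frac{\sin\pi\gamma}{\pi} \int_0^\infty \frac{t^\gamma (t+B)^{-1}}{(t^\gamma + \lambda e^{i\pi\gamma})(t^\gamma + \lambda e^{-i\pi\gamma})} \, dt.
\end{equation*}
Suppose that $|\arg\lambda| + \pi\gamma \leq \pi - \delta$ with $\delta > 0$.
Each factor in the denominator then has modulus at least $(t^\gamma + |\lambda|)\sin(\delta/2)$.
Substituting $s = t^\gamma$ gives
\begin{equation}\label{eqn:kato}
\norm{(\lambda + B^\gamma)^{-1}} \leq \frac{1}{|\lambda| \sin^2(\delta/2)}.
\end{equation}

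\begin{proof}[Proof of Lemma \ref{lem:far}]
Let $\zeta = x + iy$ with $x, y > 0$ and $|\zeta| > 1$.
Choose an integer $m \geq 5$ with $\tan(\pi/m) < x/y$, taking $m = 5$ if $x \geq y$.
Put
\begin{equation*}
\Lambda := x + y\cot\frac{2\pi}{m}, \qquad T := \frac{m}{\Lambda}, \qquad q(z) := \frac{\Lambda}{\Lambda - z}, \qquad w := q^m.
\end{equation*}
Since $\Lambda - \zeta = y e^{-2\pi i/m}/\sin(2\pi/m)$, the number
\begin{equation*}
w(\zeta) = \Big(\cos\frac{2\pi}{m} + \frac{x}{y}\sin\frac{2\pi}{m}\Big)^m
\end{equation*}
is real and greater than $1$.
If $x \geq y$ then $T \leq 5/x$, and otherwise $T \leq m\tan(2\pi/m)/y \leq 16/y$.
In both cases $T \leq 23/|\zeta|$.

Let $\gamma := 1/|\zeta|$.
For $k \geq 1$ let $J$ be the $k \times k$ matrix with ones immediately above the diagonal and zeros elsewhere.
The matrix $B := I - J$ satisfies the hypothesis of Kato's formula.
By the binomial series,
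\begin{equation*}
K := I - B^\gamma = \sum_{l \geq 1} a_l J^l,
\end{equation*}
where the $a_l$ are positive, sum to $1$, and do not depend on $k$.

Define a chain $L_{\zeta,k}$ with an absorbing state and with states $(i,l)$, $1 \leq i \leq k$, $1 \leq l \leq m$, each of which is left at rate $\Lambda$.
From $(i,l)$ with $l < m$ the process moves to $(i,l+1)$.
From $(i,m)$ it moves to $(i',1)$ with probability $K_{ii'}$, and is absorbed with the remaining probability.
Let $\mc{F}_R$ consist of all $L_{\zeta,k}$ with $|\zeta| > R$ and $k \geq 1$.

Suppose that $(L_{\zeta,k} - z) f = g$, where $g$, and hence $f$, vanishes at the absorbing state.
Put $F(i) := f(i,1)$ and $f(i,m+1) := (KF)(i)$.
The equation reads
\begin{equation}\label{eqn:line}
f(i,l) = q f(i,l+1) + q\Lambda^{-1} g(i,l),
\end{equation}
and therefore
\begin{equation}\label{eqn:loop}
(I - wK) F = e, \qquad e(i) := \Lambda^{-1} \sum_{l=1}^m q^l g(i,l).
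\end{equation}

First take $z = \zeta$, and let $g$ be the indicator of $\{l = 1\}$.
As $K$ is nilpotent with non-negative entries and $w(\zeta) > 1$, \eqref{eqn:loop} gives
\begin{equation*}
|F(1)| \geq \frac{|q(\zeta)|}{\Lambda} \sum_{j \geq 0} (K^j\one)(1).
\end{equation*}
Each term of the sum tends to $1$ as $k \to \infty$.
So for $R < |\zeta|$ the family $\mc{F}_R$ blows up at $\zeta$, and hence also at $\bar\zeta$.
This proves the first assertion.

Now let $C \subset \CC \sm \RR_+$ be compact, and choose $\delta > 0$ with $|\arg(-z)| \leq \pi - 2\delta$ on $C$.
Let $z \in C$ and $|\zeta| > R$.
Implicit constants below depend only on $C$.
When $R$ is large we have $|z|T \leq 1/2$, so that $|q|^l \leq (1 - |z|T)^{-1} \leq 2$ for $l \leq m$.
By \eqref{eqn:line} and \eqref{eqn:loop},
\begin{equation*}
\norm{e} \leq 2T\norm{g}, \qquad \norm{f} \leq 2\norm{F} + 2T\norm{g}.
\end{equation*}
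Moreover $I - wK = w(\lambda + B^\gamma)$, where
\begin{equation*}
\lambda := \frac{1}{w} - 1 = \Big(1 - \frac{zT}{m}\Big)^m - 1 = -zT + O(T^2).
\end{equation*}
For large $R$ we thus have $|\lambda| \gtrsim T$, $|1/w| \leq 2$, and $|\arg\lambda| + \pi\gamma \leq \pi - \delta$.
By \eqref{eqn:kato}, $\norm{F} \lesssim T^{-1}\norm{e} \lesssim \norm{g}$, and hence $\norm{f} \lesssim \norm{g}$.

A general $g$ differs by a constant from a vector that vanishes at the absorbing state, and the resolvent multiplies constants by $-1/z$.
So $\mc{F}_R$ is bounded on $C$.
\end{proof}

\end{document}
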